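# Could a time-dependent or flattened gravitational field cause the Pioneer anomaly?

Claude

*Autonomous unpublished manuscript*

## Abstract

The general planetary arguments against a gravitational origin of the Pioneer anomaly assume a static, spherically symmetric field. We relax both assumptions. We allow a spherically symmetric metric with two free functions of time and radius, subject to the timelike convergence condition, together with static matter of any radial profile whose shape may range from a thin belt to a sphere. We derive a sum rule in which two longitudes and one range of Neptune measure a positively weighted time average of the anomalous force. No adjustment of the orbit can alter this average. The convergence condition carries the bound inward from Neptune to the spacecraft. The remaining effects, those of changing spatial curvature and of flattening, are bounded by the parallax of quasars and by the perihelion precession of Mars. The result is an explicit inequality, valid to first order in the perturbation. With tolerances adopted from published residuals, it limits the mean gravitational anomaly between 20 and 30 AU to a quarter of the reported value, and to 14% of it for spherical fields. Counterexamples show that neither the convergence condition nor the restriction on shape can simply be omitted.

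## I. INTRODUCTION

### A. The anomaly and the planetary evidence

Doppler tracking of Pioneer 10 and 11 revealed an unmodelled sunward acceleration $a_P=(8.74\pm1.33)\times10^{-10}\,\mathrm{m/s^2}$ between about 20 and 70 AU [1]. Longer data arcs confirmed it and indicated a slow decay [2], and the recoil from on-board heat is now its accepted explanation [3,4]. That explanation rests on models of the spacecraft. It leaves an independent question: could any gravitational field have produced such an acceleration without being noticed elsewhere?

Tangen [5] studied this question for a static, spherically symmetric metric. He found that a constant acceleration $a_P$ conflicts with the optical data for Uranus and Pluto, but is absorbed by the orbit of Neptune. Iorio and Giudice [6] also rejected such a field. Standish [7] and Fienga et al. [8] refitted planetary ephemerides with added forces, and the latter limited a constant acceleration to $a_P/4$. Stronger limits on a static spherical source come from combining Kepler's third law with spacecraft ranges [9,10]. In this way Anderson et al. [10] limited the unseen mass inside Neptune's orbit to about one Earth mass.

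Jaekel and Reynaud [11] objected that Tangen's argument neglects the spatial part of the metric. Siutsou and Tomilchik [12] used this freedom to construct a static metric that disturbs radial motion but not circular motion. Particular non-spherical sources, such as models of the Kuiper belt, have been examined and rejected [13,14], as have particular time-dependent metrics motivated by cosmology [15].

### B. Which assumptions carry the conclusion?

A planet and a spacecraft are at different places. To infer the force on one from the motion of the other, something must connect the two places. In the general arguments above, the connection is symmetry: the field at a given radius is the same at all times and in all directions.

Without staticity, a field could act during the few years of the Pioneer passages and be absent for the rest of the planetary record. A changing spatial curvature could also alter the Doppler signal directly. Without spherical symmetry, the outward pull of an exterior belt could cancel the inward pull of other matter on a planet. We know of no earlier bound that covers these possibilities without fixing the form of the field.

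### C. What can replace them?

We replace symmetry by inequalities. As in [5], the perturbation originates in the outer Solar System, here beyond $x_0=10$ AU, and we work to first order in it. It is the sum of two parts:

1. **A spherically symmetric perturbation of the metric.** Its temporal and spatial parts are independent functions of radius and time, varying slowly compared with the light travel time. It obeys the timelike convergence condition $R_{\mu\nu}V^\mu V^\nu\ge0$ for timelike $V$. In General Relativity this is the strong energy condition. We use it only as a property of the metric and assume no field equations for this part.
2. **The Newtonian field of static, oblate matter.** Its density is non-negative, axisymmetric and symmetric about the plane of the planets, which we treat as coplanar. On each heliocentric sphere the density does not increase towards the poles, and it is constant within $1.15^\circ$ of the plane. Its radial profile and total mass are arbitrary.

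The perturbation considered in [5] is a special case of the first part.

Let $\bar A$ be a weighted mean of the anomalous acceleration of the Pioneers between 20 and 30 AU. Our main result is

$$
\frac{\bar A}{a_P}\le 0.27\,\frac{|\Delta\eta|}{1''}+0.05\,\frac{|\xi_1|}{10^3\,\mathrm{km}}+0.14\,\frac{\varpi}{1\,\mathrm{mas}}+0.03\,\frac{T}{10^{-26}\,\mathrm{s^{-2}}}.\tag{1}
$$

Here $\Delta\eta$ is the difference between Neptune's longitude residuals in about 2023 and 1956, and $\xi_1$ is its range residual at the Voyager 2 encounter. The angle $\varpi$ is the largest common parallax of quasars during the Pioneer passages, and $T$ is the tidal coefficient of the oblate matter in the inner Solar System. The coefficients are evaluated for a circular orbit of Neptune. Its eccentricity changes them by a few per cent.

Two of the ingredients have precedents. The use of the Voyager range comes from [9,10], and our sum rule is an averaging kernel in the sense of Backus and Gilbert [16]. The link between the null energy condition and a deficit of parallax was studied by Korzyński and Serbenta [17].

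### D. Outline

Section II derives the sum rule and treats the oblate matter. Section III extends the sum rule to a time-dependent metric and connects Neptune to the spacecraft. Section IV assembles the inequality and describes the observations. Section V evaluates it and examines the assumptions.

## II. PERTURBATIONS TO NEPTUNE'S ORBIT: NEWTONIAN GRAVITY

### A. Equations of motion

Let $\mu=GM_\odot$. A body at distance $x$ and longitude $\varphi$, with specific angular momentum $\ell$ and an extra sunward acceleration $A$, obeys

$$
\ddot x=\frac{\ell^2}{x^3}-\frac{\mu}{x^2}-A,\qquad \dot\varphi=\frac{\ell}{x^2}.\tag{2}
$$

Neptune's eccentricity is only $0.009$, so we use a circular reference orbit of radius $a$ and mean motion $n$. Appendix A treats the ellipse. Known planetary perturbations belong to the reference ephemeris and decouple at the order considered.

Write $x=a+\xi$ and $\varphi=nt+\eta$. To first order,

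$$
\ddot\xi+n^2\xi=\frac{2n}{a}\,\delta\ell-A,\qquad \dot\eta=\frac{\delta\ell}{a^2}-\frac{2n}{a}\,\xi .\tag{3}
$$

The constant $\delta\ell$ is unknown, and $A(t)$ is arbitrary.

### B. A sum rule

We look for an observable that is independent of the initial conditions and responds to $A(t)$ with the same sign at all times. Let $t_1$ be the time of a range measurement, and let $\theta=1.2757$ be the positive root of

$$4\sin\theta=3\theta.\tag{4}$$

Put $t_\pm=t_1\pm\theta/n$, and define on $[t_-,t_+]$

$$
\psi(t)=\frac{1-\cos(\theta-n|t-t_1|)}{1-\cos\theta}.\tag{5}
$$

This function is positive in the interior and equals 1 at $t_1$. Both $\psi$ and $\dot\psi$ vanish at $t_\pm$. It satisfies

$$
\ddot\psi+n^2\psi=\chi-k\,\delta(t-t_1),\qquad \chi=\frac{n^2}{1-\cos\theta},\qquad k=\frac{2n\sin\theta}{1-\cos\theta}.\tag{6}
$$

All time integrals below run over $[t_-,t_+]$. Since $\int\psi\,dt=2(\theta-\sin\theta)/[n(1-\cos\theta)]$, Eq. (4) is equivalent to

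$$\int\chi\,dt=4n^2\int\psi\,dt.\tag{7}$$

Multiply the first of Eqs. (3) by $\psi$ and integrate twice by parts. With $\xi_1=\xi(t_1)$,

$$
\chi\int\xi\,dt-k\xi_1=\frac{2n\,\delta\ell}{a}\int\psi\,dt-\int\psi A\,dt .
$$

The second of Eqs. (3) gives $\xi=\delta\ell/(2na)-a\dot\eta/(2n)$. When this is inserted, the terms in $\delta\ell$ cancel by Eq. (7). We obtain

$$
\int\psi A\,dt=D,\qquad D\equiv k\,\xi_1+\frac{a\chi}{2n}\,\Delta\eta,\tag{8}
$$

where $\Delta\eta=\eta(t_+)-\eta(t_-)$.

Every neighbouring Keplerian orbit has $A=0$ and hence $D=0$. Refitting the ephemeris therefore cannot change $D$. Moreover, because $\psi\ge0$, sunward forces acting at different times cannot cancel in it.

### C. Size of the effect

For Neptune, $t_1=1989.65$ gives $t_-\simeq1956$ and $t_+\simeq2023$. Then $\int\psi\,dt=23.6$ yr and

$$
D=18.6\ \mathrm{mm/s}\ \frac{\Delta\eta}{1''}+3.3\ \mathrm{mm/s}\ \frac{\xi_1}{10^3\,\mathrm{km}}.\tag{9}
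$$

A constant acceleration $a_P$ gives $D=0.65$ m/s. An orbit that fits the Voyager range would then leave $\Delta\eta=35''$. Neptune is insensitive in [5] because only angles are fitted there.

### D. Oblate matter

Let $s$ be the heliocentric distance of a mass element and $z$ the sine of its latitude. The oblate density is even in $z$, non-increasing in $|z|$, and constant for $|z|\le z_*=0.02$. It is therefore a superposition, with non-negative weights, of uniform zones $|z|\le z_0$ on spheres of radius $s$, where $z_*\le z_0\le1$.

Consider one zone, of surface density $\Sigma$. Since $\int_{-z_0}^{z_0}P_2(z)\,dz=-z_0(1-z_0^2)$, its quadrupole field gives a body in the plane at $x\ll s$ the outward acceleration $\tau x$, where

$$
\tau=\frac{2\pi G\Sigma}{s}\,z_0(1-z_0^2)\ \ge0.\tag{10}
$$

Let $T$ be the sum of $\tau$ over all zones. No cancellation occurs in this sum. An inner planet of mean motion $n'$ has orbital and epicyclic frequencies whose squares are shifted by $-T$ and $-4T$, so its perihelion advances at the rate $3T/(2n')$. For Mars, the higher multipoles correct this by about 6% at most.

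We now split the matter in two. A zone with $z_0>0.9$ is written as a complete shell minus two polar caps. The complete shells form a non-negative spherical density, which we include in the spherical perturbation of Section III. The negative caps and the zones with $z_0\le0.9$ form a remainder.

Appendix B shows that the sunward acceleration $g$ due to the remainder satisfies

$$
-51\,Tx\le g\le101\,Tx\tag{11}
$$

at every distance $x$ and at all latitudes up to $19^\circ$. This range includes Neptune and both spacecraft. By symmetry, the remainder exerts no force on the Sun and no torque on Neptune.

## III. PERTURBATIONS TO ORBITS: TIME-DEPENDENT METRIC

### A. The metric and the convergence condition

In the slow-motion limit a spherically symmetric metric can be written

$$
ds^2=-\left[c^2+2\Phi(t,x)\right]dt^2+dx^2+R(t,x)^2d\Omega^2,\tag{12}
$$

up to terms of order $c^{-2}$. We have taken $x$ to be proper distance and removed any $dt\,dx$ term by a shift of $t$ of order $c^{-2}$. Radial light rays have speed $c$ at this order, so $x$ is the distance measured by ranging and Doppler tracking.

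We allow $R$ to differ from $x$ already at order $c^0$. This retains the spatial perturbation considered in [11,12]. With subscripts denoting partial derivatives, define $\sigma$ and $m$ by

$$R=x-\sigma,\qquad R^2\Phi_x=\mu+m.\tag{13}$$

Both vanish for $x<x_0$.

For indices $i,j$ in the $(t,x)$ plane, the Ricci tensor is $R_{ij}=R^{(2)}_{ij}-2\nabla_i\nabla_jR/R$. The only contributions of that plane which survive at order $c^0$ are $R^{(2)}_{tt}=\Phi_{xx}$ and $\Gamma^x_{tt}=\Phi_x$. For $V=\partial_t+w\,\partial_x$ this gives

$$
R_{\mu\nu}V^\mu V^\nu=\frac{(R^2\Phi_x)_x}{R^2}-\frac{2}{R}\left(\partial_t^2R+2w\,\partial_t\partial_xR+w^2\partial_x^2R\right).\tag{14}
$$

In the slow-motion limit, every finite $w$ is timelike. Taking $w=0$ and then large $|w|$, the convergence condition implies, to first order,

$$
q\equiv m_x+2x\sigma_{tt}\ge0,\qquad \sigma_{xx}\ge0.\tag{15}
$$

Define

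$$
Q(t,x)=\int_0^xq\,dy,\qquad J(t,x)=\int_0^xy\,\sigma\,dy,\qquad\text{so that}\quad m=Q-2J_{tt}.\tag{16}
$$

The function $Q$ is non-negative and non-decreasing in $x$, and $Q/G$ is the extra active mass inside radius $x$. Since $\sigma$ is convex and vanishes near the origin, $0\le\sigma(y)\le(y/x)\sigma(x)$ for $y\le x$. Hence

$$
0\le\sigma\le x\sigma_x,\qquad 0\le J\le\tfrac13x^2\sigma.\tag{17}
$$

The term $J_{tt}$ in Eq. (16) has no definite sign. Thus $m$ need not increase outward, and the Newtonian comparison of enclosed masses fails at any single instant. We shall recover it after integrating over time.

### B. The motion of Neptune

Slow geodesics follow from the Lagrangian $\frac12(\dot x^2+R^2\dot\varphi^2)-\Phi$. They satisfy $\dot\varphi=\ell/R^2$ and $\ddot x=\ell^2R_x/R^3-\Phi_x$. To first order, the radial equation has the form (2) with

$$
A=\frac{m}{x^2}+\frac{2\mu\sigma}{x^3}+\frac{\ell^2}{x^4}\,(x\sigma_x-3\sigma).\tag{18}
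$$

For Neptune this is $A=m/a^2+n^2(a\sigma_x-\sigma)$.

The only other change in Eqs. (3) is that $\xi$ becomes $\xi-\sigma$ in the equation for $\dot\eta$. The derivation of Eq. (8) then gives $D=\int\psi A\,dt+\chi\int\sigma\,dt$. Insert $m=Q-2J_{tt}$, move the two time derivatives onto $\psi$, and use Eq. (6). The result is

$$
\begin{aligned}
D={}&\frac1{a^2}\int\psi\,Q\,dt+\chi\int\left(\sigma-\frac{2J}{a^2}\right)dt\\
&+n^2\int\psi\left(a\sigma_x-\sigma+\frac{2J}{a^2}\right)dt+\frac{2k}{a^2}\,J(t_1),
\end{aligned}\tag{19}
$$

with all functions evaluated at $x=a$.

By Eq. (17), each of the four terms is non-negative, and the second is at least $\frac13\chi\int\sigma\,dt$. In particular,

$$
\int\psi\,Q(t,a)\,dt\le a^2D.\tag{20}
$$

So three measurements of Neptune bound the mean active mass inside its orbit, however the metric changes in time.

If $D=0$, then $Q$ and $\sigma$ vanish at $x=a$ throughout the interval. By monotonicity they vanish for all $x\le a$, and so does $m$. The whole interior is then unperturbed to first order.

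### C. The parallax of quasars

To treat the spacecraft we also need an upper bound on $\sigma$ during their passage. At the order considered, light follows geodesics of $dx^2+R^2d\Omega^2$ at fixed $t$.

A ray that reaches the Earth, at $x=b=1$ AU, from solar elongation $\epsilon$ has impact parameter $p=b\sin\epsilon$. Outside $x_0$ it sweeps the angle $\int p\,dx/(R\sqrt{R^2-p^2})$. The first-order increase of this angle is

$$
\int_{x_0}^\infty\frac{p\,(2x^2-p^2)}{x^2(x^2-p^2)^{3/2}}\,\sigma\,dx\ \ge\ pP,\qquad P(t)\equiv\int_0^\infty\frac{2\sigma}{x^3}\,dx,\tag{21}
$$

with equality up to relative terms of order $b^2/x_0^2$. All distant sources are therefore displaced away from the Sun by $bP\sin\epsilon$. This is a common negative parallax, which absolute astrometry can detect. If its magnitude is at most $\varpi$, then $P\le\varpi/b$.

Now write $\sigma(x)=\int_0^x(x-s)\,\sigma_{ss}\,ds$. Exchanging the order of integration gives

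$$
P=\int_0^\infty\frac{\sigma_{ss}}{s}\,ds,\qquad J=\frac16\int_0^x(x-s)^2(2x+s)\,\sigma_{ss}\,ds .
$$

On $0\le u\le1$, the maximum of $u(1-u)$ is $1/4$. The maximum of $u(1-u)^2(2+u)/6$ is $0.05801$, reached at $u=(\sqrt3-1)/2$. Since $\sigma_{ss}\ge0$, we conclude that

$$
\sigma\le\tfrac14Px^2,\qquad 2J\le0.117\,Px^4.\tag{22}
$$

### D. The motion of the spacecraft

Let $x(t)$ be the distance of an outbound spacecraft, and let $v_\perp=\ell/x$. Choose a smooth weight $h(t)\ge0$ of compact support, on which $x(t)\le a$.

Along the trajectory, the chain rule gives

$$
J_{tt}=\frac{d^2J}{dt^2}-2\dot x\,\frac{dJ_x}{dt}+\dot x^2J_{xx}-\ddot xJ_x .
$$

Here $J_x=x\sigma$ and $J_{xx}=\sigma+x\sigma_x$. Integration by parts yields

$$
\int hJ_{tt}\,dt=\int\left[\ddot hJ+(2\dot h\dot x+h\ddot x)\,x\sigma+h\dot x^2(\sigma+x\sigma_x)\right]dt.\tag{23}
$$

We insert this in Eq. (18). In first-order terms we may use the unperturbed relation $x\ddot x=v_\perp^2-\mu/x$. This gives

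$$
\begin{aligned}
\int hx^2A\,dt={}&\int hQ\,dt-\int\left(2\ddot hJ+4\dot h\,x\dot x\,\sigma\right)dt\\
&-\int h\sigma\left(2\dot x^2+5v_\perp^2-\frac{4\mu}{x}\right)dt-\int h\,x\sigma_x\left(2\dot x^2-v_\perp^2\right)dt .
\end{aligned}\tag{24}
$$

For an escaping body, $\dot x^2+v_\perp^2\ge2\mu/x$, so the first bracket on the second line is non-negative. The second bracket is non-negative whenever $v_\perp\le\sqrt2\,\dot x$. Both Pioneers satisfy this beyond 20 AU (Appendix C). Dropping the second line can therefore only increase the right side.

We also have $Q(t,x(t))\le Q(t,a)$. Using Eq. (22) in the remaining terms, we find

$$
\int hx^2A\,dt\le\int h\,Q(t,a)\,dt+\frac{\varpi}{b}\,B[h],\tag{25}
$$

where

$$
B[h]=\int\left[0.117\,x^4(-\ddot h)_++x^3\dot x\,(-\dot h)_+\right]dt,\tag{26}
$$

and $(\cdot)_+$ denotes the positive part.

## IV. ANALYSIS METHOD

### A. The test

The hypothesis to be tested is the following.

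**H0:** The acceleration reported for the Pioneers between 20 and 30 AU is that of free fall in a field of the class defined in Section I C.

Give the two spacecraft weights $h_i$ with $\sum_ih_i\le\psi$, and define

$$
W=\sum_i\int h_ix_i^2\,dt,\qquad \bar A=\frac1W\sum_i\int h_ix_i^2A_i\,dt.\tag{27}
$$

The weights are non-negative. Hence H0 requires $\bar A\simeq a_P$, even if the anomaly varies somewhat along the arcs.

The oblate remainder adds $\int\psi g\,dt$ to the right side of Eq. (19). By Eq. (11), Eq. (20) becomes

$$\int\psi\,Q(t,a)\,dt\le a^2\Big(D+51\,Ta\int\psi\,dt\Big).$$

The remainder also adds at most $101\,Ta$ to each $A_i$. Finally, $Q\ge0$ implies $\sum_i\int h_iQ(t,a)\,dt\le\int\psi\,Q(t,a)\,dt$. Summing Eq. (25) over the spacecraft therefore gives the general form of our result:

$$
\boxed{\ \bar A\le\frac{a^2}{W}\left(D+51\,Ta\int\psi\,dt\right)+\frac{\varpi}{bW}\sum_iB[h_i]+101\,Ta\ }\tag{28}
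$$

No property of the individual field appears on the right, apart from the observables $D$, $\varpi$ and $T$.

### B. Observations and their tolerances

We have not refitted any observations. The tolerances in Table I are our own choices, based on published residuals, and they are not formal confidence limits.

**TABLE I.** Adopted tolerances and their contributions to Eq. (1).

| Quantity | Tolerance | Contribution to $\bar A/a_P$ |
|---|---|---|
| Longitude difference $\Delta\eta$ | $0.4''$ | 0.108 |
| Voyager range $\xi_1$ | 100 km | 0.005 |
| Quasar parallax $\varpi$ | 0.2 mas | 0.028 |
| Tidal coefficient $T$ | $3\times10^{-26}\,\mathrm{s^{-2}}$ | 0.090 |

*Neptune.* We refer the residuals to a modern ephemeris [18,19] and take the longitudes near opposition. There the line of sight is nearly radial, so neither $\xi$ nor $\sigma$ biases them.

Individual optical observations from 1913 to 2006 scatter by $0.29''$ [5]. We allow $0.3''$ at $t_-$, taking no credit for averaging. Near $t_+$, the Triton occultation of October 2022 gave a position with a precision of about 1 mas [20], and Gaia positions of Triton differ from current ephemerides by several mas [21]. We allow $0.1''$ there. The allowance of 100 km for the Voyager normal point is far above the uncertainty of spacecraft ranging.

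*Quasars.* Since the metric may change, we need observations from the 1980s. Very long baseline interferometry determined the light-deflection parameter $\gamma$ with standard errors of $0.005$ by 1984 and $0.002$ by 1991 [22]. The first figure corresponds to 0.01 mas at an elongation of $90^\circ$.

The displacement (21) has the same direction and annual period as solar deflection, but a different dependence on elongation. We therefore allow twenty times that figure. This is the least directly documented of our tolerances. A direct determination of the common parallax gives about 0.02 mas [23], but it uses later data.

*Mars.* Pitjeva and Pitjev [24] found an additional perihelion precession of $-0.20\pm0.37\ \mu$as/yr. This gives $T=(-2\pm4)\times10^{-27}\,\mathrm{s^{-2}}$, with a three-sigma upper limit of $10^{-26}\,\mathrm{s^{-2}}$. Their model already contained $7.9\times10^{-8}M_\odot$ of trans-Neptunian matter, which at 43 AU contributes $2\times10^{-26}\,\mathrm{s^{-2}}$. We add this in full, in case it has absorbed part of the unknown field.

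## V. RESIDUAL ANALYSIS

### A. Evaluating the bound

We use the arcs on which the spacecraft moved from 20 to 30 AU. These lasted 3.5 yr for Pioneer 10 and 4.0 yr for Pioneer 11, and they do not overlap in time. Both are covered by the data of [2].

On each arc, let $h_i$ rise as a squared sine during the first year, remain at a constant height, and fall in the same way during the last year. On the two arcs $\psi$ exceeds $0.53$ and $0.81$, respectively, so heights of $0.5$ and $0.8$ are admissible. Then

$$\sum_i\int h_i\,dt=0.5\,(2.5\ \mathrm{yr})+0.8\,(3.0\ \mathrm{yr})=3.65\ \mathrm{yr}.$$

The motion is nearly uniform, with mean distance 25 AU, so $W\ge2280\ \mathrm{AU^2\,yr}$.

Per unit height, each ramp contributes $\pi/2$ per year to $\int(-\ddot h)_+dt$, and the falling ramp contributes 1 to $\int(-\dot h)_+dt$. We have $x\le23$ AU on the rising ramps, $x\le30$ AU on the falling ramps, and $\dot x\le3$ AU/yr throughout. Thus, in units of $\mathrm{AU^4/yr}$,

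$$
\sum_iB[h_i]\le1.3\left[0.117\,\frac\pi2\,(23^4+30^4)+3\cdot30^3\right]=3.66\times10^5.\tag{29}
$$

Inserting these values and Eq. (9) in Eq. (28), and rounding the coefficients upward, gives Eq. (1). With Table I,

$$
\bar A\lesssim0.23\,a_P,\qquad\text{and}\qquad\bar A\lesssim0.14\,a_P\ \text{ for spherical fields}.\tag{30}
$$

The constant accelerations fitted in [2] are $0.93\,a_P$ for Pioneer 10 and $1.05\,a_P$ for Pioneer 11. Hypothesis H0 is therefore rejected.

This conclusion is not sensitive to the tolerances. If three of them are kept, reaching $\bar A=a_P$ requires one of the following:

- a difference of more than $3''$ between Neptune's longitude residuals;
- a range error of more than 15,000 km;
- a quasar parallax of more than 5 mas, which exceeds the entire solar deflection at $90^\circ$;
- a precession of Mars some 70 times its quoted uncertainty.

For static Newtonian fields, $Q$ is independent of time and the bound holds at each radius $x\le a$:

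$$
A(x)\le\frac{a^2}{x^2}\left(\frac{D}{\int\psi\,dt}+51\,Ta\right)+101\,Tx.\tag{31}
$$

This is below $0.05\,a_P$ between 25 and 30 AU for every oblate distribution in our class. For spherical matter it gives $0.012\,a_P$ at Neptune, or about half an Earth mass. That special case is comparable with the limit in [10].

### B. Are the remaining assumptions needed?

*The convergence condition.* Take $\sigma=0$, and let $m=a_Px^2$ on narrow strips around the two Pioneer trajectories in the $(t,x)$ plane, falling smoothly to zero outside them. Both spacecraft have the full anomaly. A planet is affected only while a strip crosses its orbit, and this time can be made arbitrarily short. Without some further condition, therefore, no planetary data of finite accuracy can exclude a time-dependent spherical field.

Our derivation also measures the violation required. Keep $\sigma_{xx}\ge0$, but let $q$ have a negative part, whose radial integral out to $a$ is $Q_-\ge0$. Then $Q(t,x)\le Q(t,a)+Q_-$ and $Q(t,a)+Q_-\ge0$. The right side of Eq. (28) consequently gains the term $W^{-1}\int\psi Q_-\,dt$. To reach $\bar A=a_P$, the negative active mass must satisfy

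$$\int\psi\,\frac{Q_-}{G}\,dt\gtrsim80\ M_\oplus\,\mathrm{yr}.$$

*The restriction on shape.* Static matter of positive density can produce the anomaly if its shape is unrestricted. Join the two Pioneer tracks into a smooth closed curve $\Gamma$ that avoids the planetary orbits, and let $d$ be the distance from $\Gamma$. Choose a smooth function $f$ such that $-\nabla f$ is the anomalous acceleration on the tracks. For large $C$, the function $f+Cd^2$ is subharmonic in a thin tube around $\Gamma$.

Let $U$ be the potential of a uniform line mass on $\Gamma$, of arbitrarily small total mass. Choose $C'$ so that $f+Cd^2-C'<U$ on the boundary of the tube. Define a potential equal to $\max(f+Cd^2-C',\,U)$ inside the tube and to $U$ outside it.

This potential is subharmonic, so its source is non-negative. Because $U\to-\infty$ on $\Gamma$, its gradient there is $\nabla f$. The planets feel only the arbitrarily weak field $U$. The example is contrived, but it shows that positivity of mass alone is insufficient.

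## VI. CONCLUSIONS

We have extended the exclusion of a gravitational Pioneer anomaly to fields that are neither static nor spherical. The derived result is the first-order inequality (28). It holds for every slowly varying spherical metric that obeys the convergence condition, combined with any static oblate matter of the stated class. Neptune, which gave no constraint in [5], supplies the main one here.

With the adopted tolerances, such fields can account for at most a quarter of the anomaly between 20 and 30 AU. For spherical fields the limit is 14%, and for static oblate matter it is 5% between 25 and 30 AU. A direct reduction of the observations entering Eq. (1) would replace these figures by formal confidence limits. None of them depends on a thermal model of the spacecraft.

The argument does not constrain a field confined beyond Neptune, but such a field would leave the anomaly on the inner arcs unexplained. It does not cover variations on the scale of the light travel time, or metrics that violate the convergence condition. The models of [11,12] are included only insofar as they obey that condition.

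## APPENDIX A: THE ECCENTRICITY OF NEPTUNE

For a reference ellipse $r(t)$, the linearized equations are

$$
\ddot\xi+K\xi=\frac{2\ell\,\delta\ell}{r^3}-A,\qquad\dot\eta=\frac{\delta\ell}{r^2}-\frac{2\ell}{r^3}(\xi-\sigma),\qquad K=\frac{3\ell^2}{r^4}-\frac{2\mu}{r^3}.
$$

On each side of $t_1$, let $\psi$ solve $\ddot\psi+K\psi=2\lambda\ell/r^3$, with $\psi=\dot\psi=0$ at $t_\pm$. The constants $\lambda=\lambda_\pm$ on the two sides are fixed by $\psi(t_1)=1$. Let $-k$ be the jump of $\dot\psi$ at $t_1$. The steps of Section II B give

$$
\begin{aligned}
\int\left(\psi A+\frac{2\lambda\ell\sigma}{r^3}\right)dt={}&k\xi_1+\lambda_+[\eta(t_+)-\eta(t_1)]\\
&+\lambda_-[\eta(t_1)-\eta(t_-)]+N\,\delta\ell,
\end{aligned}
$$

where $N=\int(2\ell\psi/r^3-\lambda/r^2)\,dt$.

For a circle, with $\theta_\pm=n|t_\pm-t_1|$,

$$N=\sum_\pm\frac{3\theta_\pm-4\sin\theta_\pm}{2a\,(1-\cos\theta_\pm)}.$$

This vanishes at $\theta_\pm=\theta$, and $\partial N/\partial\theta_-\ne0$ there. By the implicit function theorem, $N$ can still be made to vanish for small eccentricity $e$ by adjusting $t_-$. The same holds if $t_+$ is moved to the nearby occultation date.

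The orbital elements thus drop out exactly, $\psi$ remains positive, and the coefficients change by relative amounts of order $e$. The longitude at $t_1$ enters with a small coefficient and is supplied by the Voyager normal point.

Equation (23), applied with $h=\psi/r^2$, shows that the additional curvature terms in the integrands of Eq. (19) are of order $en^2\sigma$ and $en^2\psi a\sigma_x$. The terms already present sum to at least

$$\tfrac13\chi\sigma+\tfrac14n^2\psi(a\sigma_x-\sigma)\ \ge\ 0.22\,n^2\sigma+\tfrac14n^2\psi a\sigma_x .$$

They dominate for small $e$, so Eq. (20) persists.

## APPENDIX B: THE FIELD OF THE OBLATE REMAINDER

It suffices to prove Eq. (11) for one zone, with $T$ replaced by $\tau$. Let $M$ be the absolute value of the mass that this zone contributes to the remainder. From Eq. (10), a belt with $z_*\le z_0\le0.9$ has

$$
2\pi G\Sigma\le50.1\,\tau s,\qquad\frac{GM}{s^3}=\frac{2\tau}{1-z_0^2}\le10.6\,\tau .
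$$

A pair of caps with $z_0>0.9$ has

$$\frac{GM}{s^3}=\frac{2\tau}{z_0(1+z_0)}\le1.17\,\tau .$$

There are four cases.

*Belts or caps with $s\ge1.8x$.* Only even multipoles occur, and $|P_l|\le1$. Therefore

$$
|g|\le\frac{GM}{s^2}\sum_{l=2,4,\dots}l\left(\frac xs\right)^{l-1}=\frac{GM}{s^3}\,\frac{2x}{(1-x^2/s^2)^2}\le45\,\tau x .
$$

*Belts with $x<s<1.8x$.* Cut the complete shell by the plane through the field point perpendicular to the radius. Every element beyond the plane pulls outward, and every other element pulls inward. By the shell theorem the two totals are equal. Each is

$$
2\pi G\Sigma s^2\int_{x/s}^1\frac{(su-x)\,du}{(s^2+x^2-2sxu)^{3/2}}=\frac{2\pi G\Sigma\,s}{s+\sqrt{s^2-x^2}} .
$$

This bounds $|g|$ for any part of the shell. For $y=s/x$ between 1 and 1.8 we have $y^2(y-1)\le y+1$, which implies $s^2/(s+\sqrt{s^2-x^2})\le x$. Hence $|g|\le50.1\,\tau x$.

*Belts with $s<x$.* Every element pulls inward. Comparison with the complete shell gives $0\le g\le4\pi G\Sigma s^2/x^2\le100.2\,\tau x$.

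*Caps with $s<1.8x$.* The caps lie above latitude $64^\circ$, at least $45^\circ$ from the field point. Their distance from it is at least $s/\sqrt2$, so $|g|\le2GM/s^2\le4.3\,\tau x$.

Summing over zones proves Eq. (11).

## APPENDIX C: DATA USED IN THE CALCULATIONS

For Neptune we use $a=30.07$ AU and $n=0.03813\ \mathrm{yr^{-1}}$. The rounded spacecraft data in Table II follow from the orbits in [1].

**TABLE II.** The Pioneer arcs.

| | Pioneer 10 | Pioneer 11 |
|---|---|---|
| Date at 20 AU | 1979.8 | 1986.0 |
| Date at 30 AU | 1983.4 | 1990.1 |
| $\dot x$ at 20 AU (km/s) | 13.7 | 11.5 |
| $v_\perp$ at 20 AU (km/s) | 5.5 | 8.1 |
| Largest ecliptic latitude | $3^\circ$ | $17^\circ$ |
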